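\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ub}{\overline{u}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newenvironment{proof}{\par\noindent Proof: }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of local wellposedness below $L^2$ for some nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of Gr\"unrock's local wellposedness theorems for
\[u_t-i\Delta u=F(u,\ub),\qquad u(0)=\phi\in H^s.\]
The cases covered are
\begin{itemize}
\item $\ub^2$ on $\T^2$ and on $\T^3$, $s>-\frac12$,
\item $\ub^3$ on $\T$, $s>-\frac13$, and $\ub^4$ on $\T$, $s>-\frac16$,
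\item $u^3$, $\ub^3$ on $\R$, $s>-\frac5{12}$, and $u\ub^2$ on $\R$, $s>-\frac25$,
\item $u^4$, $u^3\ub$, $u\ub^3$, $\ub^4$ on $\R$, $s>-\frac16$, and $|u|^4$ on $\R$, $s>-\frac18$.
\end{itemize}
On $\T^3$ this enlarges the original range $s>-\frac3{10}$ to the whole subcritical one. The nonlinear estimates are reduced by Cauchy--Schwarz to measuring intervals and circular arcs and to counting lattice points on circles.
\end{abstract}

\section{Introduction and main results}

The study of the Cauchy problem
\begin{equation}\label{nls}
u_t-i\Delta u=F(u,\ub),\qquad u(0)=\phi\in H^s,
\end{equation}
for $s<0$ began in 1996 with the work of Kenig, Ponce and Vega \cite{KPV96} on quadratic $F$ in one space dimension. For a monomial of degree $m$ in dimension $n$ the scaling exponent is $s_c=\frac n2-\frac2{m-1}$. It is negative for $m=2$, $n\le3$, and for $m=3,4$, $n=1$. In 2000 Gr\"unrock \cite{G00} proved wellposedness below $L^2$ for $\ub^2$ on $\T^2$ and $\T^3$, for $\ub^3$ and $\ub^4$ on $\T$, and for every cubic and quartic monomial on $\R$ other than $|u|^2u$; see also his thesis \cite{G02}. Later Kishimoto \cite{K19} showed norm inflation for all these equations when $s<s_c$. Liu \cite{L22}, working in modified function spaces, reached $s>-\frac23$ for $\ub^2$ on $\T$ and $\T^2$.

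\medskip

The proof in \cite{G00} uses several Strichartz estimates, Kato's smoothing effect, a maximal function estimate, bilinear pseudodifferential operators, complex interpolation and three trilinear lemmas. The frequency space is then divided according to the nonlinearity, into ten regions in the case of $u\ub^2$. We know of no simpler published treatment of the cubic and quartic cases.

Here all the wellposedness theorems of \cite{G00} are proved without these tools. In each case the dual form of the nonlinear estimate is bounded by a product of two $L^2$ norms, each containing at most three factors. Such a norm does not see complex conjugation, so on the line one bilinear and one trilinear inequality serve for all nonlinearities. The conjugations only determine how the factors are grouped. The only results we quote are the linear estimate (\ref{lin}) and the classical bound for the number of representations of an integer as $x^2+y^2$ or $x^2+3y^2$.

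\medskip

We work in Bourgain's spaces $X_{s,b}$, with norm
\[\|u\|_{X_{s,b}}=\|\langle\xi\rangle^s\langle\tau+|\xi|^2\rangle^b\,\widehat u(\xi,\tau)\|_{L^2(\mu(d\xi)d\tau)},\qquad\langle x\rangle=(1+|x|^2)^{\frac12},\]
where $\mu$ is Lebesgue measure on $\R$ or counting measure on $\Z^n$. The restrictions to a time interval $I$, with the quotient norm, form the space $X_{s,b}(I)$. For $b>\frac12$ it embeds into $C^0(I,H^s)$. As usual, (\ref{nls}) is understood as an integral equation, with $F$ extended from smooth functions by continuity.

We call (\ref{nls}) \emph{locally wellposed in $H^s$} if there is a $b>\frac12$ with the following property. For each $R>0$ there is a $T=T(R)>0$ such that, whenever $\|\phi\|_{H^s}\le R$, the problem has exactly one solution
\[u\in X_{s,b}([-T,T])\subset C^0([-T,T],H^s),\]
and $\phi\mapsto u$ is Lipschitz continuous from this ball to $X_{s,b}([-T,T])$.

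\begin{theorem}\label{A}
For $F=\ub^m$ the problem (\ref{nls}) is locally wellposed in $H^s(\T^n)$ if
\begin{itemize}
\item[i)] $n=1$, $m=3$, $s>-\frac13$, or
\item[ii)] $n=1$, $m=4$, $s>-\frac16$, or
\item[iii)] $n\in\{2,3\}$, $m=2$, $s>-\frac12$.
\end{itemize}
\end{theorem}

This follows from Lemma \ref{red} and Theorems \ref{per23} and \ref{per4}. For $n=3$ the condition in \cite{G00} is $s>-\frac3{10}$, and the value $-\frac12$ is suggested there as a possible improvement. By \cite{K19} it cannot be lowered.

\begin{theorem}\label{B}
The problem (\ref{nls}) is locally wellposed in $H^s(\R)$ if
\begin{itemize}
\item[i)] $F\in\{u^3,\ub^3\}$, $s>-\frac5{12}$, or
\item[ii)] $F=u\ub^2$, $s>-\frac25$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{C}
The problem (\ref{nls}) is locally wellposed in $H^s(\R)$ if
\begin{itemize}
\item[i)] $F\in\{u^4,u^3\ub,u\ub^3,\ub^4\}$, $s>-\frac16$, or
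\item[ii)] $F=|u|^4$, $s>-\frac18$.
\end{itemize}
\end{theorem}

These follow from Lemma \ref{red} and Theorems \ref{line3} and \ref{line4}, respectively. The nonlinear estimates in \cite{G00} also come with explicit ranges of the time exponents and in some cases with a gain of derivatives. Neither is part of the wellposedness theorems, and we do not keep track of them.

\medskip

The individual devices used below are known. The Cauchy--Schwarz argument and the lattice point counts go back to Bourgain \cite{B93}, see also \cite{KPV96}. Decomposition into blocks and localization to the scale of the lowest frequency are treated systematically by Tao \cite{T01}. Averaging with a crude bound in order to pass below $b=\frac12$ is used by Burq, G\'erard and Tzvetkov \cite{BGT05}. The circles in section 3 are those of Foschi's proof of the $L^6$ estimate \cite{F07}. Frequency separation is played off against nonresonance in the work on quartic KdV in \cite{G05} and \cite{T07}. Close in spirit is also the method of Correia, Oliveira and Silva \cite{COS23}, who reduce multilinear estimates for other equations to bounds on sublevel sets.

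\section{Preparatory lemmas}

\subsection{Reduction to blocks}

We write $\|\cdot\|$ for the norm of $L^2_{xt}$. A small absolute constant $0<\eta\le\frac1{100}$ will be fixed in Lemma \ref{sep}. Constants implied by $\lesssim$ may depend on $\eta$ and on the exponents, while those implied by $O(\cdot)$ are absolute.

\begin{definition}
For $N\in\{(1+\eta)^k:k=0,1,\dots\}$ the set of frequencies with $N\le1+|\xi|<(1+\eta)N$ is called a cell of size $N$. On the line its positive and negative halves count as different cells, so that a cell is an interval of length $\eta N$. A block with cell $E$ and modulation $L\in\{1,2,4,\dots\}$ is a function $u$ with
\[\|u\|\le L^{-\frac12},\qquad\widehat u=0\ \mbox{ outside }\ \{(\xi,\tau):\xi\in E,\ L\le\langle\tau+|\xi|^2\rangle<2L\}.\]
The cell, its size and the modulation of a block $u_j$ are denoted by $E_j$, $N_j$, $L_j$.
\end{definition}

Cauchy--Schwarz in $\tau$, in $\xi$, or in both gives, for any block,
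\begin{equation}\label{bern}
\|u_j\|_{L^\infty_tL^2_x}\lesssim1,\qquad\|u_j\|_{L^2_tL^\infty_x}\lesssim N_j^{\frac n2}L_j^{-\frac12},\qquad\|u_j\|_{L^\infty_{xt}}\lesssim N_j^{\frac n2}.
\end{equation}
Hence, by H\"older's inequality,
\begin{equation}\label{low}
\|u_0u_j\|\lesssim N_0^{\frac n2}\max(L_0,L_j)^{-\frac12}.
\end{equation}

Let $F$ be one of the monomials in the theorems, of degree $m$. Put $e_j=1$ if its $j$-th factor is $u$ and $e_j=-1$ if it is $\ub$, and put $e_0=-1$. Write $\tilde u_j=u_j$ if $e_j=1$ and $\tilde u_j=\ub_j$ otherwise. For blocks $u_0,\dots,u_m$ we set
\[\Lambda=\Big|\int\prod_{j=0}^m\tilde u_j\,dx\,dt\Big|,\qquad N=\max_{0\le j\le m}N_j,\qquad L=\max_{0\le j\le m}L_j,\]
\[W=\max\Big(N,\frac{N_1\cdots N_m}{N_0}\Big).\]
Note that $N\le W\le N^m/N_0$. Placing a block of modulation $L$ and one other block in $L^2$, and the rest in $L^\infty$, we get the crude bound
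\begin{equation}\label{crude}
\Lambda\lesssim N^{\frac{n(m-1)}2}L^{-\frac12}.
\end{equation}

We shall always assume $\Lambda\ne0$. Then there are points $(\xi_j,\tau_j)$ in the defining regions of the blocks with $\sum e_j(\xi_j,\tau_j)=0$, and we fix one such choice. Thus $\xi_j\in E_j$ and
\begin{equation}\label{res}
\sum_{j=0}^me_j\xi_j=0,\qquad|\Phi|\lesssim L,\quad\mbox{where }\Phi:=\sum_{j=0}^me_j|\xi_j|^2=\sum_{j=0}^me_j(\tau_j+|\xi_j|^2).
\end{equation}
In particular, at least two of the sizes $N_0,\dots,N_m$ are $\gtrsim N$.

\begin{lemma}\label{red}
Let $\rho>0$. Suppose that for every $\epsilon>0$ all blocks satisfy
\begin{equation}\label{goal}
\Lambda\lesssim N^\epsilon W^{-\rho}.
\end{equation}
Then (\ref{nls}) is locally wellposed in $H^s$ for every $s>-\rho$.
\end{lemma}

\begin{proof}
1. We first show that for some $0<\delta<\frac14$
\begin{equation}\label{multi}
\Big\|\prod_{j=1}^m\tilde v_j\Big\|_{X_{s,-\frac12+\delta}}\lesssim\prod_{j=1}^m\|v_j\|_{X_{s,\frac12}}.
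\end{equation}
Put $r=\max(0,-s)<\rho$ and $w=N_0^s(N_1\cdots N_m)^{-s}$. Then $w\lesssim W^r$; for $s\ge0$ this holds because $N_0\lesssim\max_{j\ge1}N_j$. From (\ref{goal}) with $2\epsilon=\rho-r$ and from (\ref{crude}) we obtain
\[w\Lambda\lesssim N^{-\epsilon}\qquad\mbox{and}\qquad w\Lambda\lesssim N^CL^{-\frac12}\]
with a constant $C$. For small $\delta$ the geometric mean with weights $1-4\delta$ and $4\delta$ gives $w\Lambda\lesssim N^{-\delta}L^{-2\delta}$.

Now let $v_0\in X_{-s,\frac12-\delta}$ and $v_1,\dots,v_m\in X_{s,\frac12}$ be Schwartz functions of norm one. Cut their Fourier transforms according to cell and modulation. Up to a bounded factor, each piece of $v_0$ is $N_0^sL_0^\delta$ times a block, and each piece of $v_j$, $j\ge1$, is $N_j^{-s}$ times a block. Summing over all cells and modulations we find
\[\Big|\int\prod_{j=0}^m\tilde v_j\,dx\,dt\Big|\lesssim\sum L_0^\delta w\Lambda\lesssim\sum(NL)^{-\delta}\le\sum\prod_{j=0}^m(N_jL_j)^{-\frac\delta{m+1}}\lesssim1.\]
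This is (\ref{multi}), by duality and density. The extended product commutes with multiplication of any factor by a smooth real cutoff in $t$. It is therefore local in time, and (\ref{multi}) holds for the restriction norms as well.

2. The rest is the usual contraction argument. For $-\frac12<b'\le0$, $\frac12<b\le b'+1$, and an interval $I\ni t_0$ of length at most one, we have (\cite{GTV97}, Lemma 2.1)
\begin{equation}\label{lin}
\Big\|e^{i(t-t_0)\Delta}\phi+\int_{t_0}^te^{i(t-t')\Delta}f(t')\,dt'\Big\|_{X_{s,b}(I)}\lesssim\|\phi\|_{H^s}+|I|^{1-b+b'}\|f\|_{X_{s,b'}(I)}.
\end{equation}
Take $b=\frac12+\frac\delta2$ and $b'=-\frac12+\delta$. Let $\Gamma_\phi u$ be the function on the left with $f=F(u,\ub)$, and let $X=X_{s,b}(I)$. By (\ref{multi}),
\[\|\Gamma_\phi u-\Gamma_\psi v\|_X\le C\|\phi-\psi\|_{H^s}+C|I|^{\frac\delta2}(\|u\|_X+\|v\|_X)^{m-1}\|u-v\|_X.\]
Let $t_0=0$, $I=[-T,T]$ and $\|\phi\|_{H^s}\le R$. If $T=T(R)$ is small, $\Gamma_\phi$ maps the ball of radius $2CR$ in $X$ to itself and contracts by the factor $\frac12$. This gives existence and Lipschitz dependence. If any two solutions in $X_{s,b}([-T,T])$ agree at a time $t_0$, the same inequality on a short interval shows that they agree near $t_0$. The set of times at which they agree is thus open and closed, which proves uniqueness.
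\end{proof}

It remains to prove (\ref{goal}). For $N<2$ it follows from (\ref{crude}), so from now on $N\ge2$, and hence
\begin{equation}\label{size}
\tfrac12N\le\max_j|\xi_j|\le2N.
\end{equation}
All further product estimates come from the next lemma.

\begin{lemma}\label{cs}
Let $u_1,\dots,u_k$ be blocks, $k\in\{2,3\}$, whose spatial frequencies lie in sets $A_1,\dots,A_k$. Then
\[\|u_1\cdots u_k\|^2\lesssim V:=\sup_{\zeta,a}\mu^{k-1}\Big\{(\zeta_1,\dots,\zeta_{k-1}):\ \zeta_j\in A_j\ (1\le j\le k),\ a\le\sum_{j=1}^k|\zeta_j|^2<a+1\Big\},\]
where $\zeta_k=\zeta-\zeta_1-\dots-\zeta_{k-1}$.
\end{lemma}

\begin{proof}
Split $u_j$ into $O(L_j)$ orthogonal pieces $u_{j,l}$ according to $l\le\tau+|\xi|^2<l+1$, $l\in\Z$. Then $\sum_l\|u_{j,l}\|\lesssim L_j^{\frac12}\|u_j\|\le1$. Consider the convolution integral for the Fourier transform of $\prod_ju_{j,l_j}$ at a point $(\zeta,\tau)$. There each time frequency ranges over a unit interval, and $\sum|\zeta_j|^2\in\sum l_j-\tau+[0,k)$. So the domain of integration has measure at most $kV$. Cauchy--Schwarz and integration in $(\zeta,\tau)$ give $\|\prod_ju_{j,l_j}\|\lesssim V^{\frac12}\prod_j\|u_{j,l_j}\|$. Now sum over $l_1,\dots,l_k$.
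\end{proof}

\subsection{The periodic case}

For an integer $q\ge1$, each of the equations $x^2+y^2=q$ and $x^2+3y^2=q$ has $\lesssim q^\epsilon$ integer solutions, for every $\epsilon>0$. This is a classical consequence of unique factorization in the Gaussian and Eisenstein integers and of the divisor bound, see \cite{HW}, Chapters XII, XV, XVI and Theorem 315.

\begin{lemma}\label{torus}
For blocks of size at most $N$ and every $\epsilon>0$ we have
\begin{itemize}
\item[i)] $\|u_1u_2u_3\|\lesssim N^\epsilon$ on $\T$,
\item[ii)] $\|u_1u_2\|\lesssim N^\epsilon$ on $\T^2$,
\item[iii)] $\|u_1u_2\|\lesssim N^\epsilon K^{\frac12}$ on $\T^3$, if the third coordinate of the spatial frequencies of $u_1$ takes at most $K$ values.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{cs} we have to count the frequencies for which $\zeta=\sum\zeta_j$ and the integer $Q=\sum|\zeta_j|^2=O(N^2)$ are prescribed. In i) they are determined by $x=\zeta_1+\zeta_2-2\zeta_3$ and $y=\zeta_1-\zeta_2$, and $x^2+3y^2=6Q-2\zeta^2$. In ii) and iii) they are determined by $z=\zeta_1-\zeta_2$, and $|z|^2=2Q-|\zeta|^2$. In iii) we first choose the third coordinate of $z$, in at most $K$ ways. In each case $\lesssim N^{2\epsilon}$ possibilities remain.
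\end{proof}

\subsection{The nonperiodic case}

On the line we call two of the blocks $u_0,\dots,u_m$ \emph{separated} if their chosen frequencies satisfy $|\xi_i-\xi_j|\ge3\eta N$.

\begin{lemma}\label{bil}
If $u_i$ and $u_j$ are separated, then $\|u_iu_j\|\lesssim N^{-\frac12}$.
\end{lemma}

\begin{proof}
The cells $E_i$ and $E_j$ are at distance at least $\eta N$. On the interval $\{x\in E_i:\zeta-x\in E_j\}$ the derivative of $x^2+(\zeta-x)^2$ is $2(x-(\zeta-x))$, which has constant sign and modulus at least $2\eta N$. So $V\lesssim N^{-1}$ in Lemma \ref{cs}.
\end{proof}

\begin{lemma}\label{sep}
If $\eta$ is small enough, the following holds.
\begin{itemize}
\item[i)] If $m=4$, two of $u_0,\dots,u_4$ are separated.
\item[ii)] If $e_1+\dots+e_m\ne0$ and $N_0\le\eta N$, two of $u_1,\dots,u_m$ are separated.
\item[iii)] If $m=3$ and $e_0+\dots+e_3\ne0$, then $u_0,\dots,u_3$ can be split into two separated pairs, or else $L\gtrsim N^2$.
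\end{itemize}
\end{lemma}

\begin{proof}
Suppose that i) or ii) fails. Then the frequencies of the listed blocks all equal $x+O(\eta N)$ for some $x$, and in ii) also $\xi_0=O(\eta N)$. The signs of the listed blocks add up to a nonzero integer, so $\sum e_j\xi_j=0$ forces $x=O(\eta N)$. For small $\eta$ this contradicts (\ref{size}).

For iii), arrange the four frequencies in increasing order. Pair the first with the third and the second with the fourth. If one of these pairs is not separated, three of the frequencies equal $x+O(\eta N)$ for some $x$. Let $p\in\{\pm1,\pm3\}$ be the sum of their signs and $e$ the remaining sign. By (\ref{res}) the remaining frequency is $-epx+O(\eta N)$, so that
\[\Phi=px^2+ep^2x^2+O(\eta N^2)=ep(e+p)x^2+O(\eta N^2).\]
Here $ep(e+p)$ is a nonzero integer, and $\frac12N\le3|x|+O(\eta N)$ by (\ref{size}). Hence $L\gtrsim|\Phi|\gtrsim N^2$ for small $\eta$.
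\end{proof}

\section{A trilinear refinement of the $L^6$ estimate on the line}

The following is the block version of Lemma 3.1 in \cite{G00}, where it is derived from local smoothing and the maximal function estimate. We obtain it from the fact that a strip of width $h$ meets the unit circle in a set of length $O(h^{\frac12})$.

\begin{lemma}\label{tri}
Any three blocks on the line satisfy $\|u_1u_2u_3\|\lesssim\min(1,N_1/N_2)^{\frac14}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{cs} with polar coordinates in the plane $\zeta_1+\zeta_2+\zeta_3=\zeta$:
\[\zeta_j=\frac\zeta3+R\cos\Big(\theta+\frac{2\pi j}3\Big),\qquad\sum_{j=1}^3\zeta_j^2=\frac{\zeta^2}3+\frac32R^2,\qquad d\zeta_1d\zeta_2=c\,d(R^2)\,d\theta.\]
In the set defining $V$ the variable $R^2$ stays in an interval of length $\frac23$. So $V\lesssim1$. If $N_2\ge4N_1$, we also have $2R\ge|\zeta_2|-|\zeta_1|\ge N_2-2N_1\ge N_2/2$ on this set. For fixed $R$ the condition $\zeta_1\in E_1$ then confines $\cos(\theta+\frac{2\pi}3)$ to an interval of length $O(N_1/N_2)$, and hence $\theta$ to a set of measure $O((N_1/N_2)^{\frac12})$. So $V\lesssim(N_1/N_2)^{\frac12}$.
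\end{proof}

In section 3 of \cite{G00} it is asked whether the exponent $\frac14$ can be raised. A strip tangent to the circle shows that it cannot. This is not needed later.

\begin{example}
On the line the estimate $\|v_1v_2v_3\|\lesssim\|v_1\|_{X_{s,b}}\|v_2\|_{X_{-s,b}}\|v_3\|_{X_{0,b}}$ is false whenever $s>\frac14$, $b\in\R$.
\end{example}

\begin{proof}
For large $K$ let $I_1=[0,1]$ and $I_2=I_3=[K,K+K^{\frac12}]$. Let $\widehat v_j$ be the characteristic function of $\{\xi\in I_j,\ |\tau+\xi^2|\le1\}$. The convolution $\widehat v_1*\widehat v_2*\widehat v_3$ has integral $8K$. It is supported where $\xi=2K+O(K^{\frac12})$ and $\tau=-\frac12\xi^2+O(K)$, a set of area $O(K^{\frac32})$. So the left hand side is $\gtrsim K^{\frac14}$, while the right hand side is $\lesssim K^{\frac12-s}$.
\end{proof}

\section{Estimates for the quadratic and cubic nonlinearities}

\begin{theorem}\label{per23}
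Let $F=\ub^m$ on $\T^n$, with $(n,m)=(1,3)$, $(2,2)$ or $(3,2)$. Then (\ref{goal}) holds with $\rho=\frac1m$.
\end{theorem}

\begin{proof}
All signs equal $-1$, so $L\gtrsim N^2$ by (\ref{res}) and (\ref{size}). Choose $j$ with $L_j=L$. Then
\begin{equation}\label{high}
\Lambda\le\|u_j\|\,\Big\|\prod_{i\ne j}u_i\Big\|\lesssim N^{-1}\Big\|\prod_{i\ne j}u_i\Big\|.
\end{equation}
For $n=1,2$ Lemma \ref{torus} gives $\Lambda\lesssim N^{\epsilon-1}\le N^\epsilon W^{-\frac1m}$.

For $n=3$ we have $W\le N^2/N_0$, so it suffices to show $\Lambda\lesssim N^{\epsilon-1}N_0^{\frac12}$. If $j\ne0$, this follows from (\ref{high}) and Lemma \ref{torus} iii), with $u_0$ as the first factor. If $j=0$, write
\[u_i=\sum_{k\in\Z}a_{i,k}u_{i,k},\qquad a_{i,k}\ge0,\qquad\sum_ka_{i,k}^2\le1\qquad(i=1,2),\]
where $u_{i,k}$ is a block whose spatial frequencies have third coordinate in $[kN_0,(k+1)N_0)$. The frequencies of $u_0$ are bounded by $2N_0$, so $u_{1,k}u_{2,l}$ contributes to $\Lambda$ only if $|k+l|\le4$. By Lemma \ref{torus} iii) and Cauchy--Schwarz,
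\[\Lambda\le\|u_0\|\sum_{|k+l|\le4}a_{1,k}a_{2,l}\|u_{1,k}u_{2,l}\|\lesssim N^{\epsilon-1}N_0^{\frac12}.\]
\end{proof}

\begin{theorem}\label{line3}
On the line, (\ref{goal}) holds with $\rho=\frac5{12}$ for $F\in\{u^3,\ub^3\}$ and with $\rho=\frac25$ for $F=u\ub^2$.
\end{theorem}

\begin{proof}
1. For all three nonlinearities $e_0+\dots+e_3\ne0$, and Lemma \ref{sep} iii) implies
\begin{equation}\label{one}
\Lambda\lesssim N^{-1}.
\end{equation}
Indeed, if there are two separated pairs we use Lemma \ref{bil} twice, and if $L\gtrsim N^2$ we use (\ref{high}) and Lemma \ref{tri}.

If $N_0>\eta N_j$ for some $j\ge1$, then $W\lesssim N^2$, and (\ref{one}) gives $\Lambda\lesssim W^{-\frac12}$, which is enough. So assume $N_0\le\eta N_j$ for $j=1,2,3$. Then
\begin{equation}\label{small}
W=\frac{N_1N_2N_3}{N_0},\qquad|\xi_j|\ge\tfrac12N_j,\qquad|\xi_0|\le4\eta|\xi_j|\qquad(j=1,2,3).
\end{equation}

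2. We claim that
\begin{equation}\label{two}
\Lambda\lesssim L^{-\frac12}(N_0/N)^{\frac14}.
\end{equation}
Suppose that $L=L_j$ with $j\ge1$. Then $\|u_j\|\le L^{-\frac12}$. The other three blocks include $u_0$ and a block of size $\gtrsim N$, so Lemma \ref{tri} gives (\ref{two}). Suppose next that $L=L_0$. Since $e_1+e_2+e_3$ is odd, Lemma \ref{sep} ii) provides a separated pair $u_i,u_k$, where $\{i,j,k\}=\{1,2,3\}$. By (\ref{low}) and Lemma \ref{bil},
\[\Lambda\le\|u_0u_j\|\,\|u_iu_k\|\lesssim L^{-\frac12}(N_0/N)^{\frac12},\]
and (\ref{two}) follows again.

3. For $u^3$ and $\ub^3$ we have $L\gtrsim|\Phi|\ge\xi_1^2+\xi_2^2+\xi_3^2-\xi_0^2\gtrsim N^2$ by (\ref{small}). So (\ref{two}) yields
\[\Lambda\lesssim N^{-\frac54}N_0^{\frac14}\le(N^3/N_0)^{-\frac5{12}}\le W^{-\frac5{12}}.\]
For $u\ub^2$ we have $\xi_1=\xi_0+\xi_2+\xi_3$ and $\Phi=2\xi_2\xi_3+2\xi_0(\xi_2+\xi_3)$. By (\ref{small}) this gives $L\gtrsim N_2N_3$, and thus $W\lesssim NL/N_0$. The geometric mean of (\ref{one}) and (\ref{two}) with weights $\frac15$ and $\frac45$ is
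\[\Lambda\lesssim(NL)^{-\frac25}N_0^{\frac15}\lesssim W^{-\frac25}.\]
\end{proof}

\section{Estimates for the quartic nonlinearities}

\begin{theorem}\label{per4}
For $F=\ub^4$ on $\T$, (\ref{goal}) holds with $\rho=\frac16$.
\end{theorem}

\begin{proof}
Again all signs equal $-1$ and $L\gtrsim N^2$. By symmetry we may assume $L=\max(L_0,L_1)$. By (\ref{low}), Lemma \ref{torus} i) and $N_0\le N$,
\[\Lambda\le\|u_0u_1\|\,\|u_2u_3u_4\|\lesssim N^{\epsilon-1}N_0^{\frac12}\le N^\epsilon(N^4/N_0)^{-\frac16}\le N^\epsilon W^{-\frac16}.\]
\end{proof}

\begin{theorem}\label{line4}
On the line, (\ref{goal}) holds with $\rho=\frac18$ for $F=|u|^4$ and with $\rho=\frac16$ for $F\in\{u^4,u^3\ub,u\ub^3,\ub^4\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{sep} i) two of the five blocks are separated. Applying Lemma \ref{bil} to these and Lemma \ref{tri} to the other three, we get
\[\Lambda\lesssim N^{-\frac12}.\]
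Since $W\le N^4$, this proves the claim for $|u|^4$. It also proves the other claims if $N_0>\eta N$, for then $W\lesssim N^3$.

In the remaining case $e_1+\dots+e_4\ne0$ and $N_0\le\eta N$. By Lemma \ref{sep} ii) we can renumber $u_1,\dots,u_4$ so that $u_1$ and $u_2$ are separated. Since $W\le N^3\max(1,N_3/N_0)$, the same two lemmas give
\[\Lambda\le\|u_1u_2\|\,\|u_0u_3u_4\|\lesssim N^{-\frac12}\min(1,N_0/N_3)^{\frac14}\le W^{-\frac16}.\]
\end{proof}

By Lemma \ref{red}, Theorems \ref{A}, \ref{B} and \ref{C} are now proved.

\end{document}
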